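# Temporal Logics on Words with Structured Data Values

Claude

*Autonomous unpublished manuscript*

**Abstract**

Basic Data LTL is a decidable temporal logic for words whose positions carry several data values. It compares values only for equality. We determine which further relations on values can be added. Let $\mathcal K$ be any class of structures over a finite relational signature, for instance one arithmetic domain or a class of databases. We show that Basic Data LTL with local tests of these relations is decidable over $\mathcal K$ if and only if $\mathcal K$ is cellular, that is, definable without quantifiers from structures with connected components of bounded size. No effectiveness or homogeneity of $\mathcal K$ is assumed. The same border holds for infinite words, for data automata, and for two-variable logic with the class successor.

## 1 Introduction

Data words model XML documents and runs of systems with unboundedly many identifiers. Two features of logics for such words have mostly been studied separately.

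The first is navigation along the occurrences of a value. Two-variable logic with this feature is decidable by a reduction to data automata [3]. Kara, Schwentick and Zeume [17] used these automata to decide Basic Data LTL (BD-LTL). Their logic works on words with several attributes per position. It has past and future operators, both along the word and along the occurrences of a value. In these formalisms values are only tested for equality.

The second feature is structure on the values. Constraint LTL compares numbers at nearby positions and is decidable over several ordered domains [10]. Guarded LTL-FO tests the current values against a read-only database [12]. Such local tests can be handled for many classes of databases [4]. These formalisms cannot follow every value through the word.

The conclusion of [17] asks about both kinds of structure. It proposes to add arithmetic to the data domain and to relate BD-LTL to guarded LTL-FO. Some particular extensions of two-variable logic are known to be undecidable, such as those by a linear order on values [3] or by a second, coarser equivalence [1]. Each of these proofs exploits its particular domain. They leave open whether some weaker arithmetic, or some restricted class of databases, is compatible with navigation.

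**Contribution**

We settle this question for all domains and all classes of databases at once. We extend BD-LTL by the weakest natural kind of test, which asks whether the values at the current position are in a given relation. Satisfiability over a class $\mathcal K$ of structures turns out to be decidable exactly if $\mathcal K$ is *cellular* (Theorem 1). Informally, values may be coloured and grouped into cells of bounded size, and nothing else is possible.

The main difficulty is that a non-cellular class can be arbitrary. We cannot assume that any relation is transitive or functional, and a model of a formula may pick its values from the least convenient part of a structure. We give two simulations of counter machines that verify during the run what they need to know about the chosen values. The first uses configurations called *tracks* and is correct by induction from the start of the word (Theorem 3). The second uses *pools* and is correct by induction from the end (Theorem 4). Our main technical result is that every non-cellular class has tracks or pools (Theorem 5).

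Section 2 contains the definitions and the main theorem. Section 3 treats cellular classes, Section 4 gives the two simulations, and Section 5 proves that one of them always applies. Section 6 draws consequences for arithmetic, databases, data automata and two-variable logic. Section 7 lists open questions.

**Related work**

Ordered or nested values can be handled if navigation is weakened [27, 9]. We keep the navigation and vary the domain. The closest classification programme is Lasota's WQO dichotomy conjecture for Petri nets with data [20, 21]. It concerns homogeneous domains and problems such as coverability, and it predicts a different border, with the dense order on the decidable side. Tracks resemble the existentially definable paths studied in connection with well-quasi-orders [13].

Cellularity is an established dividing line in model theory [6] and in the study of growth rates of hereditary classes [19]. We use a theorem of Laskowski and Terry [18] and standard facts about existentially closed models [15, 16]. The case distinction in Section 5 is inspired by the analysis of indiscernible sequences in monadically NIP theories [5].

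The simulation with pools builds on two known ideas. Fresh names can implement zero tests [26], and counting can force a loop to be complete [7]. For an equivalence relation with infinitely many infinite classes, the problem it addresses is a variant of reachability in Petri nets with unordered data [22]; see [14, 28] for recent work. We claim no novelty for that special case.

## 2 Definitions

### 2.1 Attributed words over a structure

Throughout, $\sigma$ is a finite relational signature and $\mathcal K$ is a class of $\sigma$-structures, finite or infinite. All relation symbols have positive arity. A single data domain is a class with one member.

An *attributed word over* a structure $\mathfrak A$ is a finite sequence of positions. Each position carries a finite set of propositions and a finite partial map from attributes to elements of $\mathfrak A$. The *class* of a value $d$ is the set of positions at which some attribute has value $d$. Attributed $\omega$-words are defined in the same way.

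### 2.2 Basic Data LTL with tests

Position formulas $\varphi$ and class formulas $\psi$ are given by

$$\varphi ::= p \mid R(@a_1,\dots,@a_r) \mid \neg\varphi \mid \varphi\vee\varphi \mid \mathrm X\varphi \mid \mathrm Y\varphi \mid \varphi\,\mathrm U\,\varphi \mid \varphi\,\mathrm S\,\varphi \mid \mathrm C^\delta_{@a}\psi$$

$$\psi ::= \varphi \mid @a \mid \neg\psi \mid \psi\vee\psi \mid \mathrm X^=\psi \mid \mathrm Y^=\psi \mid \psi\,\mathrm U^=\psi \mid \psi\,\mathrm S^=\psi$$

where $p$ is a proposition, $R\in\sigma$ and $\delta\in\mathbb Z$. Without the *tests* $R(@a_1,\dots,@a_r)$ this is BD-LTL [17].

A test holds at a position if the attributes $a_1,\dots,a_r$ are present there and their values are in $R^{\mathfrak A}$. The operators $\mathrm X,\mathrm Y,\mathrm U,\mathrm S$ are those of LTL with past. The formula $\mathrm C^\delta_{@a}\psi$ holds at $i$ if $a$ has a value $d$ at $i$, position $i+\delta$ exists, and $\psi$ holds there for $d$. For a value $d$, class formulas are evaluated at a position $i$ as follows.

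- $@a$ holds if $a$ has value $d$ at $i$.
- $\mathrm X^=\psi$ holds if the class of $d$ has a position after $i$ and $\psi$ holds at the first one.
- $\psi_1\mathrm U^=\psi_2$ holds if $\psi_2$ holds at some $j\ge i$ in the class of $d$ and $\psi_1$ holds at all positions of this class in $[i,j)$.

The past operators are symmetric. We use $\mathrm F,\mathrm G,\mathrm F^=,\mathrm G^=$ as usual and omit $\delta=0$. The formula $\mathrm C^\delta_{@a}@b$ compares values at distance $\delta$. With auxiliary attributes, tests can therefore also be applied to values at nearby positions.

The problem $\mathrm{Sat}(\mathcal K)$ asks whether a given formula holds at the first position of some attributed word over some $\mathfrak A\in\mathcal K$.

### 2.3 Cellular classes

Two elements of a structure are *adjacent* if they occur together in a tuple of some relation. Distances and connected components refer to this graph.

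The class $\mathcal K$ is *cellular* if there are a number $k$, a finite relational signature $\tau$, and quantifier-free $\tau$-formulas $\theta_R$ for $R\in\sigma$ with the following property. For each $\mathfrak A\in\mathcal K$ there is a $\tau$-structure on the same universe in which

- every connected component has at most $k$ elements, and
- $\theta_R$ defines $R^{\mathfrak A}$, for every $R\in\sigma$.

The components are called *cells*. For a single countable structure this is the usual notion of cellularity [6].

**Theorem 1** *If $\mathcal K$ is cellular then $\mathrm{Sat}(\mathcal K)$ is decidable. Otherwise the halting problem reduces to $\mathrm{Sat}(\mathcal K)$. Both statements also hold for $\omega$-words.*

The theorem follows from Theorems 2 to 5 below.

### 2.4 Example: addresses and hosts

Let the values be network addresses, and let $H$ relate addresses of the same host. The formula

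$$\mathrm G\big(\mathit{query}\to H(@\mathit{from},@\mathit{reply})\wedge \mathrm C_{@\mathit{reply}}\mathrm F^=(\mathit{answer}\wedge @\mathit{to})\big)$$

says that each query names a reply address on the sender's host and that an answer is sent there. If no host has more than eight addresses, the class of networks is cellular and such specifications are decidable. If there can be arbitrarily many hosts with arbitrarily many addresses each, they are undecidable.

## 3 Decidability over cellular classes

**Theorem 2** *If $\mathcal K$ is cellular then $\mathrm{Sat}(\mathcal K)$ is decidable, on finite and on infinite words.*

**Proof.** We reduce to BD-LTL without tests, which is decidable on finite and on infinite words [17, Theorems 2 and 3].

Let $\mathfrak C_1,\dots,\mathfrak C_d$ represent the connected $\tau$-structures with at most $k$ elements. We take their universes to be disjoint and call their elements *roles*. For $\bar n\in\mathbb N^d$, form the disjoint union of $n_i$ copies of $\mathfrak C_i$, for $i\le d$. Let $\mathfrak A(\bar n)$ be the $\sigma$-structure that the formulas $\theta_R$ define in it.

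Let $V$ be the set of all $\bar n$ such that $\mathfrak A(\bar n)$ embeds into a member of $\mathcal K$. Since the $\theta_R$ are quantifier-free, $V$ is downward closed. For the same reason, every finite substructure of a member of $\mathcal K$ is isomorphic to some $\mathfrak A(\bar n)$ with $\bar n\in V$. The truth of a formula depends only on the substructure formed by the values in the word. So a formula is satisfiable over $\mathcal K$ if and only if it is satisfiable over some $\mathfrak A(\bar n)$ with $\bar n\in V$.

By Dickson's lemma, $V$ is a finite union of sets $V_1\times\dots\times V_d$, where each $V_i$ is $\mathbb N$ or an interval $[0,b_i]$. These sets depend only on $\mathcal K$, and it suffices to treat one of them.

An element of $\mathfrak A(\bar n)$ is given by a role and the name of a cell. We encode a word by replacing each value by the name of its cell. A proposition $[a{:}\rho]$ records that the value of attribute $a$ has role $\rho$. The encodings are characterized by the following conditions, all expressible in BD-LTL.

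1. Each attribute that is present has exactly one role, and an absent attribute has none.
2. All roles that occur with one name belong to the same $\mathfrak C_i$. This is expressed with $\mathrm G^=$.
3. If $V_i=[0,b_i]$ then at most $b_i$ names occur with roles from $\mathfrak C_i$. To express this, we add $b_i$ auxiliary attributes with constant values and require each such name to equal one of them.

It remains to translate formulas. The truth of a test is determined by the roles of its arguments and the equalities between their names. It thus becomes a Boolean combination of propositions and formulas $\mathrm C_{@a}@b$. The formula $\mathrm C^\delta_{@a}\psi$ becomes $\bigvee_\rho\big([a{:}\rho]\wedge \mathrm C^\delta_{@a}\psi^\rho\big)$. Here $\psi^\rho$ relativizes $\psi$ to the positions satisfying $o=\bigvee_b(@b\wedge[b{:}\rho])$, where $b$ ranges over the original attributes:

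- $(@b)^\rho=@b\wedge[b{:}\rho]$,
- $(\mathrm X^=\psi)^\rho=\mathrm X^=\big(\neg o\;\mathrm U^=(o\wedge\psi^\rho)\big)$,
- $(\psi_1\mathrm U^=\psi_2)^\rho=(o\to\psi_1^\rho)\,\mathrm U^=(o\wedge\psi_2^\rho)$.

The past operators are treated symmetrically, and all other operators are kept. When the name of a cell is frozen, $o$ holds exactly on the class of the element with role $\rho$ in that cell. Correctness follows by induction.

For $\omega$-words we use countable substructures and vectors over $\mathbb N\cup\{\omega\}$. This order is still a well-quasi-order, and each $V_i$ is now $[0,b_i]$, $\mathbb N$ or $\mathbb N\cup\{\omega\}$. In the second case we require that, from some position on, every name with a role from $\mathfrak C_i$ has occurred before. □

The reduction is elementary, and BD-LTL is elementarily equivalent to reachability in Petri nets [17, 3]. Hence, on finite words, $\mathrm{Sat}(\mathcal K)$ is Ackermann-complete for every cellular class whose members have no common finite bound on their size [24, 8, 23].

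## 4 Two sources of undecidability

Two existential $\sigma$-formulas are *exclusive* if their conjunction has no solution in any member of $\mathcal K$. The formulas in this section may have a common tuple of additional free variables, the *parameters*, which we do not display. Statements that a formula has no solution refer to all values of the parameters.

### 4.1 Set programs

A *set program* has a nondeterministic finite control, finitely many registers that hold values, and finitely many sets of values. Each transition performs one of the following instructions.

- Guess a new value for a register.
- Test a quantifier-free formula on the registers.
- Insert the value of a register into a set. This blocks if the value is already in the set.
- Delete the value of a register from a set. This blocks if the value is not in the set.

A run starts with all sets empty. It is *accepting* if it ends in the final state with all sets empty. A program can verify that an existential formula holds by guessing witnesses. It can verify that a value is not in a set by inserting and then deleting it.

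**Lemma 1** *From a set program one can compute a formula that is satisfiable over a structure $\mathfrak A$ if and only if the program has an accepting run over $\mathfrak A$. The same holds for $\omega$-words.*

**Proof.** We use one position per configuration and one attribute per register. A proposition names the transition taken next. The control flow and the tests are expressed directly, and $\mathrm C^1_{@x}@x$ says that register $x$ is unchanged.

For a set $Z$, let $\mathit{ins}$ be the disjunction of the class formulas $t\wedge @x$ over all transitions $t$ that insert a register $x$ into $Z$. Define $\mathit{del}$ likewise, and let $\mathit{op}=\mathit{ins}\vee\mathit{del}$. We require

- $\mathrm C_{@x}\mathrm X^=(\neg\mathit{op}\;\mathrm U^=\mathit{del})$ whenever $x$ is inserted into $Z$, and
- $\mathrm C_{@x}\mathrm Y^=(\neg\mathit{op}\;\mathrm S^=\mathit{ins})$ whenever $x$ is deleted from $Z$.

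This says that the operations on each value alternate, starting with an insertion and ending with a deletion. For $\omega$-words we require that the final state is reached and pad the word with idle steps. □

Both simulations below reduce from the halting problem for two-counter machines [25]. A step of such a machine increments a counter, decrements a positive counter, or passes a test for zero.

### 4.2 Tracks

Let $S(\bar x,\bar y)$ and $S'(\bar x,\bar y)$ be exclusive existential formulas, where $\bar x$ and $\bar y$ have the same length $m$. Fix a structure and values of the parameters. A *track of length $n$* is a sequence of $m$-tuples $\bar e_0,\dots,\bar e_n$, with $\bar e_j=(e_{j,1},\dots,e_{j,m})$, such that for all $i<n$:

- **(T1)** $S(\bar e_i,\bar e_{i+1})$ holds.
- **(T2)** $S'\big(\bar e_i,(e_{j_1,1},\dots,e_{j_m,m})\big)$ holds for all $j_1,\dots,j_m\in(i,n]$ that are not all equal to $i+1$.

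Thus $S$ singles out the next tuple among all tuples that can be assembled from later entries. We say that $\mathcal K$ *has tracks* if, for some fixed $S$ and $S'$, members of $\mathcal K$ contain tracks of every length.

A prefix of a track is a track. Moreover, $e_{j,h}\ne e_{j',h}$ for $1\le j<j'$. Otherwise (T1) and (T2) would give both $S(\bar e_{j-1},\bar e_j)$ and $S'(\bar e_{j-1},\bar e_j)$.

**Theorem 3** *If $\mathcal K$ has tracks then the halting problem reduces to $\mathrm{Sat}(\mathcal K)$.*

**Proof.** We describe a set program that first builds a track and then uses it to simulate a given counter machine. The program guesses the parameters and tuples $\bar e_0,\bar e_1$, and tests $S(\bar e_0,\bar e_1)$. It then maintains the following invariant.

- The tuples $\bar e_0,\dots,\bar e_n$ chosen so far form a track.
- The tuples $\bar e_0$ and $\bar e_n$ are held in registers.
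- There are $m+1$ *cursors*. For every $h\le m$, each cursor has its own set $\{e_{1,h},\dots,e_{n,h}\}$ and an empty twin of this set.

A *sweep* of a cursor starts at $\bar e_0$. In one step, the program guesses a tuple $\bar y$ and tests $S(\bar x,\bar y)$ for the current tuple $\bar x$ of the cursor. It moves each $y_h$ from the $h$-th set to its twin and sets the cursor to $\bar y$. The sweep ends when a step arrives at $\bar e_n$. The sets and their twins then exchange roles.

Suppose the cursor has visited exactly $\bar e_0,\dots,\bar e_i$. Then its sets contain exactly the entries with indices in $(i,n]$. By (T1), (T2) and exclusiveness, a step to $\bar e_{i+1}$ is possible and no other step is. So every sweep visits $\bar e_1,\dots,\bar e_n$ in this order.

To extend the track, the program guesses $\bar e_{n+1}$ and verifies all instances of (T1) and (T2) for the longer sequence. It does so by $m+1$ nested sweeps, the outer one for $i$ and the inner ones for $j_1,\dots,j_m$. After each inner sweep, $\bar e_{n+1}$ is supplied from the registers. An inner cursor notices when it passes the outer one, because $\bar e_1,\dots,\bar e_n$ are distinct. If all tests succeed, the new entries are inserted into the sets, and the invariant holds again.

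At some point the program stops extending the track and starts the simulation. A counter is represented by the size of a subset of $\{e_{1,1},\dots,e_{n,1}\}$. An increment inserts one of these values during a sweep, and a decrement deletes a value. A zero test is a sweep which verifies that none of these values is in the subset. When the machine halts, the program empties all sets and accepts.

Every accepting run over a member of $\mathcal K$ simulates a halting computation faithfully. Conversely, a halting computation can be simulated on any track whose length exceeds its counter values. Lemma 1 completes the proof. □

### 4.3 Pools

Let $P(y,u)$, $P'(y,u)$ and $D(u,u',u'')$ be existential formulas. Given values $u_0,\dots,u_n$, the $k$-th *pool* is

$$Y_k=\{\,y \mid P'(y,u_{k-1})\wedge P(y,u_k)\,\}\qquad(1\le k\le n).$$

We say that $\mathcal K$ *has pools* if the formulas can be chosen as follows.

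- **(P1)** $P$ and $P'$ are exclusive.
- **(P2)** $D(u,u',u'')\wedge P(y,u)\wedge P'(y,u')\wedge P(y,u'')$ has no solution in any member of $\mathcal K$.
- **(P3)** For every $n$, some member of $\mathcal K$ contains parameters and distinct $u_0,\dots,u_n$ such that $D(u_i,u_j,u_k)$ holds for all $i<j<k$ and every pool has at least $n$ elements.

In a dense order, for example, the pools can be consecutive intervals. For an arbitrary sequence $u_0,\dots,u_n$, conditions (P1) and (P2) give

$$Y_{l-1}\cap Y_l=\emptyset,\qquad\text{and}\qquad Y_k\cap Y_l=\emptyset\ \text{ whenever } D(u_k,u_{l-1},u_l). \tag{1}$$

**Theorem 4** *If $\mathcal K$ has pools then the halting problem reduces to $\mathrm{Sat}(\mathcal K)$.*

**Proof.** The program has sets $Q_0,Q_1,Q_2,L,L'$. The sizes of $Q_1$ and $Q_2$ represent the counters. The sets $L$ and $L'$ store earlier values $u_k$, and $Q_0$ counts them.

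After guessing the parameters, $u_0$ and $u_1$, the program works in rounds $k=1,2,\dots$. In round $k$ it holds $u_{k-1}$ and $u_k$ in registers. Each round but the last guesses $u_{k+1}$ and simulates one step of the machine. To *renew* an element of $Q_j$ means to delete a value of $Y_k$ from $Q_j$ and to insert a value of $Y_{k+1}$. Membership in these pools is verified by existential tests. The round has three phases.

1. Renew any number of elements of $Q_0$, $Q_1$ and $Q_2$. With each renewal in $Q_0$, move a value $u$ from $L$ to $L'$ and test $D(u,u_{k-1},u_k)$. If the simulated step passes a zero test of counter $j$, no renewal in $Q_j$ is allowed.
2. If the step increments counter $j$, insert a value of $Y_{k+1}$ into $Q_j$. If it decrements counter $j$, delete a value of $Y_k$ from $Q_j$.
3. Move any number of values from $L'$ to $L$. Insert $u_{k-1}$ into $L$, and insert a value of $Y_{k+1}$ into $Q_0$.

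The last round $n$ begins when the machine is in its halting state. It deletes values of $Y_n$ from $Q_0,Q_1,Q_2$. With each deletion from $Q_0$ it deletes a value $u$ from $L$ and tests $D(u,u_{n-1},u_n)$.

Suppose the machine halts after $n-1$ steps. Take $u_0,\dots,u_n$ as in (P3). The pools are pairwise disjoint by (1). We obtain an accepting run by renewing, in each round, every element except one that is to be deleted in phase 2, and by always moving all of $L'$ back.

Conversely, consider an accepting run with $n$ rounds over any member of $\mathcal K$. At the start of round $l$ we have

$$|Q_0|=|L|+|L'|=l-1\qquad\text{and}\qquad L\cup L'=\{u_0,\dots,u_{l-2}\}. \tag{2}$$

We prove the following for $l=n,n-1,\dots,1$.

- (a) Every value that is in some $Q_j$ at the start of round $l$ is deleted from $Q_j$ in that round.
- (b) $Y_l$ is disjoint from $Y_k$ for all $k<l$.

Assume that (b) holds for all rounds after $l$, and let $y\in Q_j$ at the start of round $l$. The value $y$ was inserted in an earlier round, so $y\in Y_k$ for some $k\le l$. Since the run is accepting, $y$ is next deleted from $Q_j$ in some round $l'\ge l$, and then $y\in Y_{l'}$. If $l'>l$, this contradicts (b) for $l'$. This proves (a).

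By (a) and (2), round $l$ performs at least $l-1$ deletions from $Q_0$. Each of them removes a value from $L$, and nothing is added to $L$ in the meantime. By (2), $L'$ was empty at the start of the round and every one of $u_0,\dots,u_{l-2}$ is removed and tested. Hence $D(u_k,u_{l-1},u_l)$ holds for all $k\le l-2$, and (b) follows from (1).

A round that passes a zero test of counter $j$ deletes nothing from $Q_j$. By (a), $Q_j$ is then empty. So the simulation is faithful and the machine halts. Lemma 1 completes the proof. □

## 5 Non-cellular classes

**Theorem 5** *Every class that is not cellular has tracks or pools.*

The proof occupies this section. Let $T$ be the set of first-order sentences that hold in all members of $\mathcal K$, and let $T_\forall$ be the set of universal sentences in $T$. An existential sentence that holds in a model of $T_\forall$ also holds in some member of $\mathcal K$. For each $n$, the existence of a track of length $n$ is an existential sentence, and so is the condition in (P3). It therefore suffices to find these configurations in models of $T_\forall$.

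### 5.1 Long paths or large arrays

A relation has *bounded degree* if there is a bound on the number of its tuples in which any one element occurs. We use the following result of Laskowski and Terry. It combines Theorem 2.1 of [18] with the main theorem of that paper, by which a structure is mutually algebraic if and only if it has uniformly bounded arrays.

**Fact 1 ([18])** *Every $\sigma$-structure $M$ satisfies at least one of the following.*

- *(i) There are finitely many relations of bounded degree on $M$, each defined by a quantifier-free formula with parameters, such that every atomic $\sigma$-formula is equivalent in $M$ to a Boolean combination of them.*
- *(ii) There is an $\ell$ such that, for every $n$, there are $n$ different quantifier-free types of $\ell$-tuples over some finite subset of $M$, each realized by $n$ pairwise disjoint tuples.*

An *array* for a quantifier-free formula $\phi(\bar x,\bar y)$ consists of tuples $\bar a_{s,i}$ and $\bar b_s$. The *rows* $s$ and the *columns* $i$ range over two linear orders, and we require:

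- **(A1)** In each row $s$, the tuples $\bar a_{s,i}$ are pairwise disjoint.
- **(A2)** $\phi(\bar a_{s,i},\bar b_s)$ and $\neg\phi(\bar a_{s,i},\bar b_t)$ hold for all $t<s$ and all $i$.

**Lemma 2** *If $\mathcal K$ is not cellular, then $\mathcal K$ has tracks, or some model of $T$ contains arrays with $n$ rows and $n$ columns for one formula $\phi$ and every $n$.*

**Proof.** Suppose first that a model of $T$ satisfies (ii). Start with $2^N$ types as in (ii) and repeat the following step $N$ times. Choose a literal with parameters that belongs to at least one and at most half of the remaining types. Record the literal and one type containing it, and keep only the types that do not contain it.

Up to the choice of parameters there are finitely many literals. So for large $N$, some $n$ steps use instances $\phi(\bar x,\bar b_s)$ of the same literal. Disjoint realizations of the types recorded in these steps form an array. One $\phi$ works for infinitely many $n$, and hence for all $n$.

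From now on suppose that every model $M$ of $T$ satisfies (i), and fix such relations for each $M$. Assume that in each $M$ the components with respect to these relations have bounded size. Then $M$ satisfies a sentence $\chi_M$ which states that, for some parameters, the chosen formulas define relations whose components obey this bound and whose chosen Boolean combinations are the relations of $\sigma$. By compactness, finitely many sentences $\chi_M$ cover all models of $T$. Let $\tau$ contain symbols for all their relations. Add one unary symbol per sentence, which marks all elements when that sentence is the one in use. This shows that $\mathcal K$ is cellular, a contradiction.

So in some $M$ the components are not of bounded size. As the degree is bounded, there are arbitrarily long sequences $v_0,v_1,\dots$ in which $v_j$ and $v_{j'}$ have distance $|j-j'|$. Let $r\ge2$ bound the arities of the chosen relations. Let the quantifier-free formula $E(w_1,\dots,w_r)$ say that $\{w_1,\dots,w_r\}$ is the set of entries of a tuple in one of them. Choose $\bar w^j$ satisfying $E$ with $w^j_1=v_j$ and $w^j_2=v_{j+1}$. Put $\bar e_i=\bar w^{3i}\bar w^{3i+1}\bar w^{3i+2}$, let $S(\bar x^0\bar x^1\bar x^2,\bar y^0\bar y^1\bar y^2)$ be

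$$E(\bar y^0)\wedge E(\bar y^1)\wedge E(\bar y^2)\wedge y^0_1=x^2_2\wedge y^1_1=y^0_2\wedge y^2_1=y^1_2,$$

and let $S'=\neg S$. Then (T1) holds.

For (T2), suppose that $S(\bar e_i,\bar y^0\bar y^1\bar y^2)$ holds for a tuple assembled from later entries. All entries of $\bar y^0$ have distance at most 1 from $v_{3i+3}$. For $j'\ge j+3$, every entry of $\bar w^{j'}$ has distance at least 2 from $v_j$. Hence all entries of $\bar y^0$ were taken from $\bar e_{i+1}$. The same argument then applies to $\bar y^1$ and to $\bar y^2$. So $\mathcal K$ has tracks. □

It remains to derive tracks or pools from large arrays.

### 5.2 Existential types

A set program can only verify existential formulas. We therefore pass to a model in which every difference between tuples has an existential certificate on both sides.

From now on, the *type* of a tuple over a set $C$ is the set of existential formulas with parameters from $C$ that it satisfies. We write $\equiv_C$ for equality of types over $C$. A sequence is *indiscernible over* $C$ if any two finite increasing subsequences of the same length have the same type over $C$.

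**Fact 2 (see [15, Section 2] and [16])** *For every infinite cardinal $\kappa$, every model of $T$ has an extension $\mathbb M\models T_\forall$ with the following properties. Here "small" means of size less than $\kappa$.*

- **(M1)** *If an existential formula is false of a tuple in $\mathbb M$, then the tuple satisfies an existential formula that is exclusive with it.*
- **(M2)** *Every small set of existential formulas with parameters that is finitely satisfiable in $\mathbb M$ is satisfiable in $\mathbb M$.*

*Moreover, for every infinite cardinal $\mu$ there is a cardinal $\lambda(\mu)>\mu$ such that the following holds whenever $\kappa>\lambda(\mu)$.*

- **(M3)** *Let $|C|\le\mu$, and take a sequence of $\lambda(\mu)$ tuples of a fixed length at most $\mu$. Then there is a sequence indexed by $\mathbb Q$ that is indiscernible over $C$ and each of whose finite increasing subsequences has the same type over $C$ as some increasing subsequence of the given sequence.*

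Properties (M1) and (M2) hold in saturated existentially closed models of $T_\forall$. Property (M3) is the extraction of indiscernibles by the Erdős–Rado theorem [16, Lemma 4.4.6], with the index set changed to $\mathbb Q$ by (M2).

By (M1), no type realized in $\mathbb M$ properly contains another. We note two further consequences, for small $C$.

- *Copying.* If $\bar x\equiv_C\bar x'$, then for every $\bar y$ there is a $\bar y'$ with $\bar x\bar y\equiv_C\bar x'\bar y'$. Indeed, the required formulas are finitely satisfiable, so (M2) applies.
- *Testing.* Let $p$ be a type over $C$ and $\Gamma$ a finite set of types over $C$. Then there are two exclusive formulas with parameters from $C$ such that the first is in $p$ and the second is in every type of $\Gamma\setminus\{p\}$. For one type this is (M1). For several, take the conjunction of the first formulas and the disjunction of the second ones.

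We will describe a step of a track by two conditions of the form "this tuple has type $p$", where only finitely many types can occur for that tuple. Testing gives two exclusive pairs of formulas. We then let $S$ be the conjunction of their first formulas and $S'$ the disjunction of their second formulas. These are exclusive. The formula $S$ holds when both conditions hold, and $S'$ holds when one of them fails.

### 5.3 A minimal dependence

Assume the second alternative of Lemma 2. Let $\lambda_1=\lambda(\aleph_0)$ and $\lambda_2=\lambda(\lambda_1)$. By compactness, some model of $T$ contains an array with $\lambda_1$ rows and $\lambda_2$ columns. Extend it to $\mathbb M$ as in Fact 2, with $\kappa>\lambda_2$.

Apply (M3) first to the columns, over the entries of all $\bar b_s$. The rows, including their $\bar b_s$, are now countable tuples. Apply (M3) to these rows. This preserves the indiscernibility of the columns, since any finitely many new rows have the type of some old rows. We obtain an array with rows and columns indexed by $\mathbb Q$ such that:

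- **(A3)** The type of any finite part is unchanged by order-preserving changes of the row indices and, separately, of the column indices.

In particular, the diagonal sequence $g_s=\bar a_{s,s}\bar b_s$ is indiscernible.

By an *interval* we mean a non-empty open interval of $\mathbb Q$ with rational endpoints. For an interval $J$, let $C_J$ be the set of entries of all $g_s$ with $s\notin J$. Let $A$ be a set of coordinates of the tuples $\bar a$, and $B$ a set of coordinates of the tuples $\bar b$. We write $A_s$ and $B_s$ for the corresponding subtuples of $g_s$.

For $s,t\in J$, the type of $(A_s,B_t)$ over $C_J$ depends only on the order of $s$ and $t$. We denote it by

$$p_<\ \text{ if } t<s,\qquad p_=\ \text{ if } t=s,\qquad p_>\ \text{ if } t>s.$$

Which of these three types coincide does not depend on $J$, because any two intervals are related by an order automorphism of $\mathbb Q$. We call $(A,B)$ *independent* if all three coincide, and *dependent* otherwise.

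By (A2), the pair consisting of all coordinates is dependent. We fix a dependent pair $(A,B)$ with $|A|+|B|$ minimal. Both sets are non-empty. We also fix an interval $J$ and put $C=C_J$. The next two lemmas cover all cases and so complete the proof of Theorem 5.

### 5.4 Dependence between tuples

A typical instance of this case is the relation $x_1\oplus x_2=y$ on bit vectors. Here the pair $(x_1,x_2)$ depends on $y$ although neither entry does.

**Lemma 3** *If $|A|+|B|>2$ then $\mathcal K$ has tracks.*

**Proof.** We only use the indiscernibility of $(g_s)$ and the minimality of $(A,B)$. These are symmetric in $A$ and $B$, so we may assume $|A|\ge2$. All indices in this proof lie in $J$.

**Claim 1** *Let $\bar x$ be a finite list of entries of tuples $A_s$, and $\bar y$ a finite list of entries of tuples $B_t$. Each entry is specified by its coordinate and its index. Suppose that $\bar x$ does not use all coordinates of $A$ at any one index, or that $\bar y$ does not use all coordinates of $B$ at any one index. Then the type of $\bar x\bar y$ over $C$ is unchanged by an order-preserving change of the indices of $\bar y$ alone, or of $\bar x$ alone.*

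Such a change of $\bar y$ can be composed of small moves. Each moves one index $t$ inside an interval $J'\subseteq J$ that contains no other index of $\bar y$ and at most one index $s$ of $\bar x$. The coordinates used by $\bar x$ at $s$ and by $\bar y$ at $t$ form a pair smaller than $(A,B)$, which is therefore independent. All other entries, and all of $C$, lie in $C_{J'}$. So the move preserves the type. Changes of $\bar x$ are symmetric. This proves Claim 1.

A *mixed pair* $(\bar x,\bar y)$ is obtained by choosing an index for each coordinate of $A$ and of $B$ and taking the corresponding entries. It is *pure* if all coordinates of $A$ get the same index and all coordinates of $B$ get the same index. By indiscernibility, mixed pairs have only finitely many types over $C$.

**Claim 2** *If a mixed pair is not pure and has a type $p\in\{p_<,p_=,p_>\}$, then $p=p_<=p_>$.*

By Claim 1, we can move all indices of $\bar y$ to the left of all indices of $\bar x$ without changing the type. Choose intervals $J_1<J_2$ inside $J$ that contain the indices of $\bar y$ and of $\bar x$, respectively. Let $t\in J_1$ and $s\in J_2$.

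Since the pair has type $p$, we have $\bar y\equiv_C B_t$. By indiscernibility this statement depends only on the order pattern of the indices of $\bar y$, and not on the surrounding interval. So $\bar y$ and $B_t$ also have the same type over $C_{J_1}$, which contains $C$ and $\bar x$. In the same way, $\bar x$ and $A_s$ have the same type over $C_{J_2}$. Therefore

$$(\bar x,\bar y)\equiv_C(\bar x,B_t)\equiv_C(A_s,B_t),$$

and $p=p_<$. Moving $\bar y$ to the right instead gives $p=p_>$. This proves Claim 2.

Since $(A,B)$ is dependent, we can choose $\beta\in\{p_=,p_>\}$ with $\beta\ne p_<$ and $\gamma\in\{p_<,p_=\}$ with $\gamma\ne p_>$. By Claim 2:

- a mixed pair of type $\beta$ is a pure pair $(A_s,B_t)$ with $s\le t$;
- a mixed pair of type $\gamma$ is a pure pair $(A_s,B_t)$ with $t\le s$.

Given $n$, choose $t_0<\dots<t_n$ in $J$ and a sufficiently small rational $\varepsilon>0$. For $1\le j\le n$ choose

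- $s_j\in\{t_{j-1}-\varepsilon,\ t_{j-1}\}$ such that $(A_{s_j},B_{t_{j-1}})$ has type $\beta$, and
- $s'_j\in\{t_j,\ t_j+\varepsilon\}$ such that $(A_{s'_j},B_{t_j})$ has type $\gamma$.

Write $A_s=(A^-_s,c_s)$, where $c_s$ is a single entry. The tuple $A^-_s$ is not empty. Let $\bar z=B_{t_0}\cdots B_{t_n}$. Claim 1 gives

$$A^-_{s'_1}\cdots A^-_{s'_n}\,\bar z\ \equiv_C\ A^-_{s_1}\cdots A^-_{s_n}\,\bar z.$$

By copying, there are elements $c'_1,\dots,c'_n$ with

$$(A^-_{s'_j},c_{s'_j})_{j\le n}\ \bar z\ \equiv_C\ (A^-_{s_j},c'_j)_{j\le n}\ \bar z. \tag{3}$$

Put $\bar e_j=(A^-_{s_j},c_{s_j},c'_j,B_{t_j})$ for $j\ge1$. Let $\bar e_0$ be any tuple of the same length that ends with $B_{t_0}$. A step from a tuple ending with $\bar y_0$ to a tuple $(\bar x,c,c',\bar y)$ requires that

$$(\bar x,c,\bar y_0)\text{ has type }\beta\qquad\text{and}\qquad(\bar x,c',\bar y)\text{ has type }\gamma.$$

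By the choice of the indices and by (3), the step from $\bar e_{j-1}$ to $\bar e_j$ meets both conditions.

Now let $(\bar x,c,c',\bar y)$ be assembled from $\bar e_j,\dots,\bar e_n$, and let $\bar y_0=B_{t_{j-1}}$. The first tested tuple is a mixed pair. By (3), the second has the type of the mixed pair obtained by using the indices $s'_k$ in place of $s_k$. So only finitely many types occur.

Suppose that both conditions hold. By the first, all of $\bar x,c$ is taken from one $\bar e_k$ with $s_k\le t_{j-1}$. As $k\ge j$, this forces $k=j$. By the second, $c'$ is taken from the same tuple as $\bar x$, that is, from $\bar e_j$. Also by the second, all of $\bar y$ is taken from one $\bar e_k$ with $t_k\le s'_j$, which again forces $k=j$. So (T1) and (T2) hold for the formulas $S,S'$ obtained by testing. These formulas do not depend on $n$. □

### 5.5 Dependence between single values

**Lemma 4** *If $|A|=|B|=1$ then $\mathcal K$ has pools or tracks.*

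**Proof.** Write $u_t$ for $B_t$, and $y_{s,i}$ for the entry of $\bar a_{s,i}$ at the coordinate in $A$. The type $p_=$ differs from $p_<$ or from $p_>$. We no longer need (A2), so we may reverse the order of $\mathbb Q$ and assume $p_=\ne p_<$.

Fix $t_1<t_2<t_3$ in $J$. We ask whether there is an element $y\in\mathbb M$ such that, over $C$,

$$(y,u_{t_1}),\quad(y,u_{t_2}),\quad(y,u_{t_3})\qquad\text{have the types}\qquad p_=,\quad p_<,\quad p_=. \tag{4}$$

*Case 1: there is no such $y$.* By (M2), there are formulas $P\in p_=$ and $P'\in p_<$ such that

$$\exists y\,\big(P(y,u_{t_1})\wedge P'(y,u_{t_2})\wedge P(y,u_{t_3})\big)$$

is false. Since $p_=\ne p_<$, we can strengthen $P$ and $P'$ so that they are exclusive. This gives (P1). By (M1), the triple $(u_{t_1},u_{t_2},u_{t_3})$ and the parameters satisfy an existential formula $D$ for which (P2) holds. By indiscernibility, $D$ holds for all increasing triples of indices from $J$.

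Let $t<s$ and $i$ be in $J$. The column indices that occur in $C$ lie outside $J$. So by (A3), the pairs $(y_{s,i},u_t)$ and $(y_{s,i},u_s)$ have the types $p_<$ and $p_=$ over $C$. Thus $P'(y_{s,i},u_t)\wedge P(y_{s,i},u_s)$ holds. In particular $u_t\ne u_s$. By (A1), the elements $y_{s,i}$ with $i\in J$ are pairwise distinct. Hence any increasing sequence of indices in $J$ yields infinite pools, and (P3) holds.

*Case 2: some $y$ satisfies (4).* Choose an interval $I$ that extends $J$ on both sides. Let $q_<,q_=,q_>$ be the three types over the smaller set $C_I$. We still have $q_=\ne q_<$.

By (4), $y\equiv_C A_s$ for $s\in J$, and $C$ contains $C_I$ and all $u_t$ with $t\in I\setminus J$. Hence the type of $(y,u_t)$ over $C_I$ is $q_<$ for $t\in I$ to the left of $J$, and $q_>$ for $t\in I$ to the right of $J$. At $t_1,t_2,t_3$ it is $q_=,q_<,q_=$. One of $q_<$ and $q_=$ differs from $q_>$. Call it $\gamma$, and choose $t'\in\{t_2,t_3\}$ such that $(y,u_{t'})$ has type $\gamma$.

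Given $n$, choose $r_0<\dots<r_n$ in $I$, and let $1\le j\le n$. Consider an increasing sequence of indices in $I$ that consists of $j-1$ indices to the left of $J$, then $t_1$ and $t'$, and then $n-j$ indices to the right of $J$. Its values $u_t$ have the same type over $C_I$ as $u_{r_0},\dots,u_{r_n}$. By copying $y$, we obtain an element $y_j$ such that the type of $(y_j,u_{r_k})$ over $C_I$ is

$$q_<\ \text{ if } k<j-1,\qquad q_=\ \text{ if } k=j-1,\qquad \gamma\ \text{ if } k=j,\qquad q_>\ \text{ if } k>j.$$

Put $\bar e_j=(y_j,u_{r_j})$, with $y_0$ arbitrary. A step from $(x,u)$ to $(x',u')$ requires that $(x',u)$ has type $q_=$ and that $(x',u')$ has type $\gamma$.

The step from $\bar e_{j-1}$ to $\bar e_j$ meets both conditions. Consider a step from $\bar e_{j-1}$ to $(y_k,u_{r_l})$ with $k,l\ge j$. If $k>j$, the first tested pair has type $q_<\ne q_=$. If $k=j$ and $l>j$, the second has type $q_>\ne\gamma$. So testing yields formulas $S,S'$, independent of $n$, for which (T1) and (T2) hold. □

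## 6 Consequences

### 6.1 Arithmetic and databases

The structures $\mathfrak A(\bar n)$ from Section 3 show that a cellular class has two simple properties.

- It has only polynomially many substructures of size $n$, up to isomorphism.
- Every sufficiently large finite substructure has a non-trivial automorphism that moves a bounded number of elements, since two isomorphic cells can be exchanged.

**Corollary 1**

1. *BD-LTL with tests is undecidable over every infinite linear order, over $\mathbb Z$ with the successor relation, and over $\mathbb Z$ with the relation $x+y=z$.*
2. *It is decidable over $\mathbb Z$ with finitely many unary predicates and one of the relations $x+y=0$ and $x+y=1$. With both relations it is undecidable.*
3. *It is undecidable over every equivalence relation with infinitely many infinite classes, and over every class of graphs that contains all paths or all disjoint unions of stars.*
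4. *It is decidable over the class of all finite databases of signature $\sigma$ if and only if all symbols of $\sigma$ are unary.*

**Proof.** The decidable cases are cellular with cells of size at most 2. The structures in item 1 have arbitrarily large rigid finite substructures, so the second property fails. It also fails for paths, and the two relations in item 2 together form an infinite path. In the remaining cases, different partitions of the number $n$ give non-isomorphic substructures of size $n$, so the first property fails. □

Item 4 shows that the navigation of BD-LTL cannot be combined with the database access of guarded LTL-FO, even for quantifier-free queries to one binary relation. Theorem 1 also tells exactly which integrity constraints on the database restore decidability.

### 6.2 Data automata and two-variable logic

Consider words over $\mathfrak A$ with one value per position. For $R\in\sigma$ of arity $r$, the *window predicate* of $R$ holds at position $i$ if the values at $i,\dots,i+r-1$ are in $R^{\mathfrak A}$. A data automaton [3] consists of a letter-to-letter transducer that reads the word and a finite automaton that reads the output on each class. We let the transducer see the window predicates. We also allow them as unary predicates in $\mathrm{FO}^2(\sim,<,+1,\oplus1)$, where $\sim$ is equality of values and $\oplus1$ is the class successor.

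**Corollary 2** *With window predicates, non-emptiness of data automata over $\mathcal K$ is decidable if and only if $\mathcal K$ is cellular. The same holds for satisfiability of $\mathrm{FO}^2(\sim,<,+1,\oplus1)$ on finite words.*

**Proof.** Data automata are effectively equivalent to this logic with an existential monadic prefix [3]. The translations treat window predicates like letters, so it suffices to consider automata.

An accepting run of a data automaton can be described in BD-LTL with additional propositions. Window predicates are expressed by tests on auxiliary attributes, and class navigation is relativized to the main attribute. So Theorem 2 gives decidability.

Conversely, take a set program that starts by guessing all registers and tests only literals. Encode each step of a run by a block that lists the contents of the registers mentioned in the instruction. Window predicates check the relational literals. A register automaton checks the equality literals and that each listed value agrees with the last guess for its register. It can be converted into a data automaton [2]. Finally, the class automaton checks that insertions and deletions alternate properly. So the programs of Theorems 3 and 4 translate into data automata, and Theorem 5 applies. □

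## 7 Conclusion

For BD-LTL and data automata, equality is the only decidable data domain, up to colours and cells of bounded size. The undecidability half carries over to every extension of BD-LTL, including the logic XD-LTL of [17]. Any decidable logic with richer relations on values must therefore restrict navigation or restrict the use of tests.

Three such restrictions are not covered by our proofs. First, the programs of Section 4 insert and delete the same value many times, which needs class navigation beyond "some earlier or later occurrence". We do not know whether the border is the same for two-variable logic without the class successor, or for the logic of repeating values with past [11]. Second, one can allow the relations of $\sigma$ only positively. Third, the simulation with pools depends on all sets being empty at the end. Without this requirement the question comes close to the WQO dichotomy conjecture [20].
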